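\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ch}{Ch}

\newcommand{\subs}{\subseteq}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\numberwithin{equation}{section}

\begin{document}
\title{A note on final compactness in normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linearly Lindel\"of spaces, final compactness, normality, scales, club guessing}
\subjclass{54D20, 54D15, 54A25, 03E04}
\begin{abstract}
We prove in ZFC that the two classical definitions of final compactness, by coverings and by complete
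accumulation points, are inequivalent for normal spaces. Using scales and club guessing, we construct a
collectionwise normal space of Lindel\"of number $\aleph_\omega$ in which every linearly ordered open cover has a
subcover of cardinality at most $\aleph_3$. The same construction gives such spaces with arbitrarily large
Lindel\"of number.
\end{abstract}
\maketitle

\section{Introduction}

Recall that the {\em Lindel\"of number} $\ell(X)$ of a space $X$ is the least infinite cardinal $\nu$ such that every
open cover of $X$ has a subcover of cardinality at most $\nu$. If we ask this only of covers that are linearly
ordered by inclusion, we obtain the {\em linear Lindel\"of number} $\ell\ell(X)$. These numbers correspond to two
ways of defining final compactness. The second goes back to Alexandroff and Urysohn~\cite{au}: we have
$\ell\ell(X)\leq\nu$ exactly when every subset of $X$ of regular cardinality greater than $\nu$ has a complete
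accumulation point.

Our subject is the equation
\begin{equation}
\label{equal}
\ell\ell(X)=\ell(X)
\end{equation}
for normal spaces $X$. Mi\v{s}\v{c}enko~\cite{mis} showed that (\ref{equal}) can fail for completely regular spaces.
Further examples were found by Buzyakova and Gruenhage (see~\cite{ab}), and Kunen~\cite{kunen} found a locally compact
one. The question of whether a counterexample can be normal is associated with Mi\v{s}\v{c}enko and
Howes~\cite{howes}, and was publicized by Rudin~\cite{rudinproblem}. It is usually asked in its sharpest form, with
$\ell\ell(X)=\aleph_0$.

Very recently Eisworth and Kojman~\cite{ek}, building on~\cite{ks} and~\cite{kl}, constructed a normal space with
$\ell\ell(X)=\aleph_0<\ell(X)$ from a good scale at $\aleph_\omega$. Their hypothesis goes beyond ZFC. It contradicts the
Chang conjecture $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ (see~\cite{fm}), which is consistent
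relative to large cardinals~\cite{lms}. As far as we know, it has remained open whether ZFC alone provides a normal
counterexample to (\ref{equal}), with any value of $\ell\ell(X)$.

We show here that it does. There is, in ZFC, a collectionwise normal Hausdorff space $X$ with
\begin{equation}
\ell\ell(X)=\aleph_3\quad\text{and}\quad\ell(X)=\aleph_\omega.
\end{equation}
Moreover, $\ell(X)$ can be made arbitrarily large while $\ell\ell(X)$ stays equal to $\aleph_3$, so the Lindel\"of number of
a normal space is not bounded by any function of its linear Lindel\"of number. We have not been able to lower
$\aleph_3$ to $\aleph_0$, and that form of the problem is still open in ZFC.

The points of our space are subsets of a singular cardinal that are closed under certain operations coming from
scales. The main work is a convergence theorem for filters on the collection of all such sets. The rest of the
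design has several precedents. Keeping only the points with small support is the idea of the Buzyakova--Gruenhage
example. Obtaining a covering property of a box-type topology from a family with few traces is in the spirit of
Juh\'asz and Weiss~\cite{jw}. Finally, we prove normality as Rudin did for her Dowker space~\cite{rudin}, by showing that
disjoint closed sets have disjoint closures in a larger and better behaved space.

\section{Preliminaries}

We need some facts about covering numbers, scales, and club guessing. Throughout the paper $\nu$ stands
for $\aleph_3$, and $\kappa\geq\nu$ is a cardinal satisfying
\begin{equation}
\label{kappa}
\cf\bigl([\kappa]^{\leq\nu},\subs\bigr)\leq\kappa.
\end{equation}
For example, $\kappa$ may be $\aleph_3$, or $2^\tau$ for any $\tau\geq\aleph_3$. We set
\begin{equation}
\mu_k=\kappa^{+(k+1)}\text{ for }k<\omega,\qquad\mu_{-1}=\kappa,\qquad\mu=\kappa^{+\omega}.
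\end{equation}

\medskip

\noindent{\sf Covering numbers}

\smallskip

Call a cardinal $\rho$ {\em admissible} if $\rho=\nu$ or $\rho=\mu_k$ for some $k<\omega$.

\begin{lem}
\label{cover}
If $\rho$ is admissible and $|Y|\leq\rho$, then both $[Y]^{\leq\nu}$ and $[Y]^{\leq\aleph_0}$ have cofinal subfamilies of
cardinality at most $\rho$.
\end{lem}
\begin{proof}
If $\sigma\leq\tau$ are infinite cardinals, then each member of $[\tau^+]^{\leq\sigma}$ is bounded in $\tau^+$, so
\begin{equation*}
\cf([\tau^+]^{\leq\sigma})\leq\tau^+\cdot\cf([\tau]^{\leq\sigma}).
\end{equation*}
Starting from (\ref{kappa}), this gives the first assertion for each $\mu_k$, and the assertion is trivial for $\nu$.
Starting from $\sigma=\tau=\aleph_0$, it gives $\cf([\nu]^{\leq\aleph_0})\leq\nu$. The second assertion now follows from the
first.
\end{proof}

\medskip

\noindent{\sf Scales}

\smallskip

Let $I$ be a proper ideal on $\omega$. For $f$ and $g$ in $\prod_{k<\omega}\mu_k$, we write $f<_I g$ when
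$\{k:f(k)\geq g(k)\}\in I$, and we define $\leq_I$ similarly. A {\em scale modulo $I$} is a $<_I$-increasing sequence that
is cofinal in the product.

For $Z\subs\omega$, let $\pcf(Z)$ be the set of cofinalities of the ultraproducts $\prod_{k<\omega}\mu_k/D$, where $D$ ranges
over the ultrafilters on $\omega$ containing $Z$. Put
\begin{equation}
\Theta=\pcf(\omega).
\end{equation}
The members of $\Theta$ are regular cardinals greater than or equal to $\mu_0$. We use the following theorems of
Shelah~\cite{cardarith}; proofs can also be found in~\cite{am}.
\begin{enumerate}
\item[(P1)] $|\Theta|\leq\aleph_3$, and $\pcf(Z)$ has a largest element for every non-empty $Z\subs\omega$.
\item[(P2)] There are proper ideals $I_\theta$ on $\omega$, for $\theta\in\Theta$, such that there is a scale of length $\theta$
modulo $I_\theta$, and such that for every non-empty $Z\subs\omega$,
\begin{equation*}
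Z\notin I_\theta\text{ if }\theta=\max\pcf(Z),\qquad Z\in I_\theta\text{ if }\theta>\max\pcf(Z).
\end{equation*}
\end{enumerate}
The bound in (P1) applies because the $\mu_k$ form a countable interval of uncountable regular cardinals. In the usual
notation, $I_\theta$ is generated by $J_{<\theta}$ together with the complement of the generator $B_\theta$. It need not
contain the finite sets.

Given a scale $\langle f_\alpha:\alpha<\theta\rangle$ modulo $I_\theta$, the {\em rank} of a function $g\in\prod_{k<\omega}\mu_k$ is
\begin{equation}
\rk_\theta(g)=\min\{\alpha<\theta:g\leq_{I_\theta}f_\alpha\}.
\end{equation}
In particular, $\rk_\theta(f_\alpha)=\alpha$. For $Y\subs\mu$ we abbreviate $\prod_{k<\omega}(Y\cap\mu_k)$ by $\Pi(Y)$.

\medskip

\noindent{\sf Club guessing}

\smallskip

Let $S=\{\eta<\omega_3:\cf(\eta)=\omega_1\}$. By another theorem of Shelah (\cite{cardarith}, see also~\cite{am}), there is a
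sequence $\langle C_\eta:\eta\in S\rangle$ such that $C_\eta$ is closed unbounded in $\eta$ of order-type $\omega_1$, and
every closed unbounded subset of $\omega_3$ contains some $C_\eta$.

The proof of the next lemma is the argument Shelah uses to produce exact upper bounds. The same argument accounts for
the threshold $\aleph_4$ in the results of Sharon and Viale~\cite{sv} and of Kojman, Milovich, and Spadaro~\cite{kms}.

\begin{lem}
\label{fewranks}
For each $\theta\in\Theta$ there is a scale $\langle f^\theta_\alpha:\alpha<\theta\rangle$ modulo $I_\theta$ such that for every
countable $a\subs\mu$,
\begin{equation}
\label{few}
\bigl|\{\rk_\theta(g):g\in\Pi(a)\}\bigr|\leq\aleph_3.
\end{equation}
\end{lem}
\begin{proof}
We suppress the index $\theta$. For each $\delta<\theta$ of cofinality $\omega_3$, fix a closed unbounded $E_\delta\subs\delta$ of
order-type $\omega_3$. Each $\mu_k$ is regular and greater than $\aleph_3$, and any family of fewer than $\theta$ functions has
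a $<_I$-upper bound. So we can recursively build a scale satisfying
\begin{equation}
\label{obey}
f_\alpha(k)\leq f_\delta(k)\quad\text{whenever $\cf(\delta)=\omega_3$, $\alpha\in E_\delta$, and $k<\omega$.}
\end{equation}

Suppose (\ref{few}) fails for $a$, and let $\gamma\leq\theta$ be the supremum of the first $\omega_4$ ranks of members of
$\Pi(a)$. We define an increasing continuous sequence $\langle\beta_i:i<\omega_3\rangle$ in $\gamma$, starting with
$\beta_0=0$. Once $\beta_i$ is known, define for each $\eta\in S$
\begin{equation*}
h_{\eta,i}(k)=\sup\{f_{\beta_j}(k):j\in C_\eta\text{ and }j\leq i\}.
\end{equation*}
Since $\cf(\gamma)=\omega_4$, we can choose $\beta_{i+1}<\gamma$ so large that
\begin{enumerate}
\item there is a $g_i\in\Pi(a)$ with $\beta_i<\rk(g_i)\leq\beta_{i+1}$, and
\item for every $\eta\in S$, if $\rk(h_{\eta,i})<\gamma$ then $\rk(h_{\eta,i})\leq\beta_{i+1}$.
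\end{enumerate}
Let $\delta=\sup_{i<\omega_3}\beta_i$, so $\delta<\gamma$ and $\cf(\delta)=\omega_3$. Choose $\eta\in S$ such that every $i\in C_\eta$
is a limit ordinal with $\beta_i\in E_\delta$. By (\ref{obey}), each $h_{\eta,i}$ has rank at most $\delta$, and so (2) gives
$h_{\eta,i}\leq_I f_{\beta_{i+1}}$.

For $i\in C_\eta$, let $i^+$ be the next element of $C_\eta$. By (1), we have $g_{i+1}\not\leq_I f_{\beta_{i+1}}$ and
$g_{i+1}\leq_I f_{\beta_{i^+}}$. Hence there is a $k<\omega$ with
\begin{equation*}
h_{\eta,i}(k)<g_{i+1}(k)\leq f_{\beta_{i^+}}(k).
\end{equation*}
A single $k$ works for uncountably many $i\in C_\eta$. If $i<j$ are two of these, then
\begin{equation*}
g_{i+1}(k)\leq f_{\beta_{i^+}}(k)\leq h_{\eta,j}(k)<g_{j+1}(k).
\end{equation*}
This produces uncountably many elements of $a$, a contradiction.
\end{proof}

\section{Preliminary results}

This section introduces the sets that will serve as the points of our space. Fix scales as in
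Lemma~\ref{fewranks}. For each $k<\omega$ and each $\beta$ with $\mu_{k-1}\leq\beta<\mu_k$, fix a bijection
$e_\beta:\mu_{k-1}\rightarrow\beta$. For $M\subs\mu$, $\theta\in\Theta$, and $k<\omega$, let
\begin{equation}
\Gamma_\theta(M)=\{\alpha<\theta:\ran(f^\theta_\alpha)\subs M\}\quad\text{and}\quad\Ch_M(k)=\sup(M\cap\mu_k).
\end{equation}
The operation $\Gamma_\theta$ commutes with intersections.

\begin{defn}
\label{stable}
A set $M\subs\mu$ is {\em stable} if
\begin{enumerate}
\item $M$ has $0$, $\kappa$, and every $\mu_k$ as elements, and is closed under successors,
\item $e_\beta[M\cap\mu_{k-1}]=M\cap\beta$ whenever $\beta\in M$ and $\mu_{k-1}\leq\beta<\mu_k$,
\item $\rk_\theta(g)\in\Gamma_\theta(M)$ whenever $\theta\in\Theta$ and $g\in\Pi(M)$, and
\item each $\Gamma_\theta(M)$ is closed under successors and under suprema of countable subsets.
\end{enumerate}
We let $\cL$ be the collection of all stable sets that include $\kappa$ as a subset.
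\end{defn}

Stability is a conjunction of requirements of the form
\begin{equation}
\label{rule}
a\subs M\Longrightarrow\xi\in M,
\end{equation}
where $a\subs\mu$ is countable and $\xi<\mu$. It follows that $\mu\in\cL$, that intersections of stable sets are stable, and that
the union of an increasing sequence of stable sets is stable if the length of the sequence has uncountable cofinality.

\begin{defn}
Let $R\subs\mu$. A stable set $N$ is {\em $R$-adequate} if, whenever $\theta\in\Theta$, $\alpha\in\Gamma_\theta(N)$, and
$\Gamma_\theta(R)\setminus\alpha$ is non-empty, we have $\min(\Gamma_\theta(R)\setminus\alpha)\in\Gamma_\theta(N)$.
\end{defn}

Our choice of scales ensures that there are small stable sets, however large the continuum may be.

\begin{lem}
\label{hull}
Suppose $\rho$ is admissible, $Y\in[\mu]^{\leq\rho}$, and $R\subs\mu$. Then $|\Gamma_\theta(Y)|\leq\rho$ for all $\theta\in\Theta$,
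and $Y$ is included in an $R$-adequate stable set of cardinality at most~$\rho$.
\end{lem}
\begin{proof}
By Lemma~\ref{cover}, $\Pi(Y)$ is the union of at most $\rho$ sets $\Pi(a)$ with $a$ countable. So by
Lemma~\ref{fewranks}, the function $\rk_\theta$ takes at most $\rho$ values on $\Pi(Y)$. Every member of $\Gamma_\theta(Y)$ is one of
these values, which proves the first assertion.

Adequacy is also a conjunction of requirements of the form (\ref{rule}). Let $Y'$ consist of $Y$ together with the
ordinal $\xi$ from each requirement, of stability or of $R$-adequacy, for which $a\subs Y$. We have $|Y'|\leq\rho$. This
follows from the previous paragraph, the inequality $|\Theta|\leq\rho$, and the fact that an infinite set of ordinals has the
same cardinality as its closure. Iterating the operation $Y\mapsto Y'$ through $\omega_1$ steps, taking unions at limit
stages, produces the required set.
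\end{proof}

The next lemma is a version of a standard argument from Shelah's computation of $\cf([\aleph_\omega]^{\aleph_0},\subs)$.

\begin{lem}
\label{char}
If $M'\subs M$ are stable sets with $M'\cap\kappa=M\cap\kappa$ and $\Ch_{M'}=\Ch_M$, then $M'=M$.
\end{lem}
\begin{proof}
Assume inductively that $M'\cap\mu_{k-1}=M\cap\mu_{k-1}$, and let $\xi\in M\cap\mu_k$. Then $\xi<\Ch_M(k)=\Ch_{M'}(k)$, so
there is a $\beta\in M'$ with $\xi<\beta$ and $\mu_{k-1}\leq\beta<\mu_k$. Thus
\begin{equation*}
\xi\in M\cap\beta=e_\beta[M\cap\mu_{k-1}]=e_\beta[M'\cap\mu_{k-1}]\subs M'.\qedhere
\end{equation*}
\end{proof}

\begin{lem}
\label{least}
Suppose $\theta\in\Theta$, and $\delta\leq\theta$ has uncountable cofinality. Then the family
\begin{equation*}
\mathcal{S}=\{T\in\cL:\Gamma_\theta(T)\cap\delta\text{ is unbounded in }\delta\}
\end{equation*}
has a least element under inclusion.
\end{lem}
\begin{proof}
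The family $\mathcal{S}$ contains $\mu$. It is closed under countable intersections, by clause (4) of
Definition~\ref{stable} and our assumption on $\delta$. For each $k<\omega$ choose $T_k\in\mathcal{S}$ with $\Ch_{T_k}(k)$ as small as
possible, and let $T^*=\bigcap_{k<\omega}T_k$. For any $T\in\mathcal{S}$, the set $T^*\cap T$ belongs to $\mathcal{S}$, and so
$\Ch_{T^*\cap T}=\Ch_{T^*}$. Lemma~\ref{char} gives $T^*\subs T$.
\end{proof}

\section{The main theorem}

We now prove the convergence theorem from which the covering properties of our space will follow. These
conventions are in force for the whole section:

\medskip

\noindent{\sf Assumptions}

\begin{itemize}
\item $\rho$ is an admissible cardinal,
\item a set is called {\em small} if its cardinality is at most $\rho$, and
\item {\em filter} means ``proper $\rho^+$-complete filter on $\cL$''.
\end{itemize}

\medskip

A family of sets can be added to a filter $\cF$, in the sense that some filter includes them both, exactly when
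the intersection of each small subfamily meets every member of $\cF$.

\begin{defn}
The {\em root} of a filter $\cF$ is the set
\begin{equation}
R(\cF)=\{\xi<\mu:\{T\in\cL:\xi\in T\}\in\cF\}.
\end{equation}
For $\alpha<\theta\in\Theta$, let
\begin{equation}
O^\theta_\alpha=\{T\in\cL:\alpha\notin\Gamma_\theta(T)\}.
\end{equation}
We say $\cF$ is {\em settled at $\theta$} if $O^\theta_\alpha\in\cF$ for every $\alpha<\theta$ with $\Gamma_\theta(R(\cF))\subs\alpha$.
\end{defn}

Each small subset of $R(\cF)$ is included in $\cF$-almost every $T$. Since stability consists of requirements of the
form (\ref{rule}), it follows that $R(\cF)\in\cL$. Extending a filter can only enlarge its root, so if $\cF$ is settled at
$\theta$ then so is every filter extending $\cF$.

\begin{lem}
\label{settle}
For each $\theta\in\Theta$, every filter has an extension that is settled at $\theta$.
\end{lem}
\begin{proof}
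Given $\cF$, let $\delta\leq\theta$ be least such that $\{O^\theta_\alpha:\delta\leq\alpha<\theta\}$ can be added to $\cF$. Let $\cG$ be a filter
obtained by adding this family, and let $R=R(\cG)$. It is enough to show
\begin{equation}
\label{unbdd}
(\forall\gamma<\delta)\bigl[\Gamma_\theta(R)\setminus\gamma\neq\emptyset\bigr],
\end{equation}
and for this we may assume $\delta>0$. By the minimality of $\delta$, for each $\gamma<\delta$ there is a small
$d_\gamma\subs[\gamma,\delta)$ such that
\begin{equation}
\label{hit}
\{T\in\cL:\Gamma_\theta(T)\cap d_\gamma\neq\emptyset\}\in\cG.
\end{equation}

Suppose first that $\cf(\delta)>\rho$. Given $\gamma<\delta$, choose $\gamma=\gamma_0<\gamma_1<\dots<\delta$ with
$d_{\gamma_n}\subs\gamma_{n+1}$, and let $\beta=\sup_{n<\omega}\gamma_n$. By (\ref{hit}) and clause (4) of Definition~\ref{stable},
$\beta$ belongs to $\Gamma_\theta(T)$ for $\cG$-almost all $T$. Hence $\beta\in\Gamma_\theta(R)$.

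Otherwise $\delta$ has a small cofinal subset. In this case (\ref{hit}) shows that $\cG$-almost all $T$ satisfy
\begin{equation}
\label{cofinal}
(\forall\gamma<\delta)\bigl[\Gamma_\theta(T)\cap[\gamma,\delta)\neq\emptyset\bigr].
\end{equation}
If $\delta$ were a successor or had countable cofinality, then we would have $\delta<\theta$, and (\ref{cofinal}) would imply
$\delta\in\Gamma_\theta(T)$. This is impossible because $O^\theta_\delta\in\cG$. So Lemma~\ref{least} applies, and there is a least
$T^*\in\cL$ satisfying (\ref{cofinal}). Almost every $T$ includes $T^*$, so $T^*\subs R$ and (\ref{unbdd}) follows.
\end{proof}

We would like to settle a filter at all members of $\Theta$ at once. We cannot simply iterate Lemma~\ref{settle}, since an
increasing $\omega$-sequence of filters need not have a countably complete extension. The following proof works
downward through $\Theta$ instead, and so never meets a limit stage.

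\begin{thm}
\label{mainthm}
Every filter has an extension $\cG$ such that for each small $e\subs\mu$,
\begin{equation}
\label{converge}
\{T\in\cL:T\cap e=R(\cG)\cap e\}\in\cG.
\end{equation}
\end{thm}
\begin{proof}
Let $\sigma$ be the least ordinal such that the given filter has an extension $\cG$ that is settled at every
$\theta\in\Theta\setminus\sigma$. Such ordinals exist because the condition is vacuous above $\max\Theta$. Fix such a $\cG$, and write $R$ for its root.

Suppose $N$ is a small $R$-adequate stable set, and $T\in\cL$ satisfies $R\cap N\subs T$. Then $R\cap N\subs T\cap N$, and both
sets are stable. Define
\begin{equation}
Z(T,N)=\{k<\omega:\Ch_{R\cap N}(k)<\Ch_{T\cap N}(k)\}.
\end{equation}
We claim that for every $\theta\in\Theta$,
\begin{equation}
\label{key}
Z(T,N)\in I_\theta\Longleftrightarrow(\forall\alpha\in\Gamma_\theta(T\cap N))\bigl[\Gamma_\theta(R)\setminus\alpha\neq\emptyset\bigr].
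\end{equation}

Assume the left side, and let $\alpha\in\Gamma_\theta(T\cap N)$. For $k\notin Z(T,N)$ we have
\begin{equation*}
f^\theta_\alpha(k)<\Ch_{T\cap N}(k)=\Ch_{R\cap N}(k),
\end{equation*}
so there is a $g\in\Pi(R\cap N)$ with $f^\theta_\alpha\leq_{I_\theta}g$. Then $\rk_\theta(g)$ is an element of
$\Gamma_\theta(R)\setminus\alpha$.

Now assume the right side. Choose $g\in\Pi(T\cap N)$ with $g(k)>\Ch_{R\cap N}(k)$ for all $k\in Z(T,N)$, and let
$\alpha=\rk_\theta(g)$. By stability $\alpha\in\Gamma_\theta(T\cap N)$. Hence $\beta=\min(\Gamma_\theta(R)\setminus\alpha)$ exists, and by adequacy it belongs to
$\Gamma_\theta(R\cap N)$. Thus $f^\theta_\beta(k)<g(k)$ for all $k\in Z(T,N)$. Since $g\leq_{I_\theta}f^\theta_\beta$, we get
$Z(T,N)\in I_\theta$, and (\ref{key}) is proved.

For $N$ as above, let $H_N$ be the set of $T\in\cL$ such that
\begin{itemize}
\item $R\cap N\subs T$, and
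\item $T\in O^\theta_\alpha$ whenever $\theta\in\Theta\setminus\sigma$, $\alpha\in\Gamma_\theta(N)$, and $\Gamma_\theta(R)\subs\alpha$.
\end{itemize}
The sets $N$, $\Theta$, and $\Gamma_\theta(N)$ are small, so $H_N\in\cG$. By (\ref{key}),
\begin{equation}
\label{high}
Z(T,N)\in I_\theta\text{ for all }T\in H_N\text{ and }\theta\in\Theta\setminus\sigma.
\end{equation}

Our next goal is to show that $\Theta\cap\sigma$ is empty. Suppose it is not. For $\theta\in\Theta\cap\sigma$ and a small set of
ordinals $d$, define
\begin{equation*}
Y(\theta,d)=\bigcap\bigl\{O^{\theta'}_\alpha:\theta<\theta'\in\Theta,\ \alpha\in d\cap\theta',\text{ and }\Gamma_{\theta'}(R)\subs\alpha\bigr\},
\end{equation*}
where an empty intersection means $\cL$. We check that for each small $d$,
\begin{equation}
\label{union}
\bigcup\{Y(\theta,d):\theta\in\Theta\cap\sigma\}\in\cG.
\end{equation}
By Lemma~\ref{hull}, there is a small $R$-adequate stable $N$ with $d\cap\theta'\subs\Gamma_{\theta'}(N)$ for every
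$\theta'\in\Theta$. Let $T\in H_N$. If $Z(T,N)$ is non-empty, put $\theta=\max\pcf(Z(T,N))$; this is less than $\sigma$ by (P2) and
(\ref{high}). If $Z(T,N)$ is empty, let $\theta$ be any element of $\Theta\cap\sigma$. In both cases $Z(T,N)\in I_{\theta'}$ for all
$\theta'>\theta$ in $\Theta$, and so $T\in Y(\theta,d)$ by (\ref{key}). Thus the union in (\ref{union}) includes $H_N$.

It follows that there is a single $\theta\in\Theta\cap\sigma$ such that $Y(\theta,d)$ is $\cG$-positive for every small $d$. Otherwise
we could choose a counterexample $d_\theta$ for each $\theta$, and (\ref{union}) would fail for the union of the $d_\theta$. For this
$\theta$, the family
\begin{equation*}
\bigl\{O^{\theta'}_\alpha:\theta<\theta'\in\Theta,\ \alpha<\theta',\text{ and }\Gamma_{\theta'}(R)\subs\alpha\bigr\}
\end{equation*}
can therefore be added to $\cG$. The root of the resulting filter includes $R$, so that filter is settled at every $\theta'>\theta$ in $\Theta$. By
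Lemma~\ref{settle}, it has an extension that is settled at $\theta$ as well. Since $\theta<\sigma$, this contradicts the choice of
$\sigma$.

So $\Theta\cap\sigma$ is empty. Given a small $e\subs\mu$, choose a small $R$-adequate stable $N\supseteq e$. For $T\in H_N$,
the set $Z(T,N)$ is empty by (\ref{high}) and (P2). Both $T$ and $R$ include $\kappa$, so Lemma~\ref{char} gives
$T\cap N=R\cap N$. As $H_N\in\cG$, we have (\ref{converge}).
\end{proof}

\section{From filters to spaces}

We give $\cL$ the topology whose basic open sets are
\begin{equation}
[T,e]=\{T'\in\cL:T'\cap e=T\cap e\},\qquad T\in\cL,\ e\in[\mu]^{\leq\nu}.
\end{equation}
These sets are clopen, the topology is Hausdorff, and any intersection of at most $\nu$ open sets is open.

\begin{defn}
For $n<\omega$ let $X_n=\{T\in\cL:|T|\leq\mu_n\}$, and let $X$ be the subspace
\begin{equation*}
X=\bigcup_{n<\omega}X_n=\{T\in\cL:|T|<\mu\}.
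\end{equation*}
\end{defn}

By Lemma~\ref{hull}, each subset of $\mu$ of cardinality at most $\mu_n$ is included in a member of $X_n$.

\begin{lem}
\label{lindelof}
We have $\ell(\cL)\leq\nu$, and $\ell(X_n)\leq\mu_{n+1}$ for each $n<\omega$.
\end{lem}
\begin{proof}
Let $(P,\rho)$ be either $(\cL,\nu)$ or $(X_n,\mu_{n+1})$. Suppose $\mathcal{U}$ is a family of open subsets of $\cL$ that covers
$P$, while no subfamily of cardinality at most $\rho$ does. Then the sets $P\setminus U$, for $U\in\mathcal{U}$, generate a proper
$\rho^+$-complete filter on $\cL$. Extend it to a filter $\cG$ as in Theorem~\ref{mainthm}, and let $R=R(\cG)$.

The point $R$ belongs to $P$. This needs an argument only when $P=X_n$. In that case, a subset of $R$ of cardinality $\mu_{n+1}$
would be included in almost every $T$, which is impossible since $X_n\in\cG$.

So there are $U\in\mathcal{U}$ and $e\in[\mu]^{\leq\nu}$ with $[R,e]\subs U$. By (\ref{converge}) we have $U\in\cG$, although
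$P\setminus U\in\cG$.
\end{proof}

\begin{lem}
\label{closures}
Disjoint closed subsets of $X$ have disjoint closures in $\cL$.
\end{lem}
\begin{proof}
Suppose $A$ and $B$ are closed in $X$, and $T\in\cL$ is in the closure of both. We find a point of $A\cap B$. Countable
intersections of open sets are open, so there is an $n$ such that $T$ is in the closure of both $A\cap X_n$ and $B\cap X_n$.

Note that $\nu^+\leq\mu_n$. Using Lemmas~\ref{cover} and~\ref{hull}, we build a $\subs$-increasing sequence
$\langle M_i:i<\nu^+\rangle$ in $X_n$ such that for each $e\in[M_i]^{\leq\nu}$, both $A\cap[T,e]$ and $B\cap[T,e]$ have a member
included in $M_{i+1}$. This is possible because it is enough to treat a cofinal family of at most $\mu_n$ sets $e$, and the
members can be taken from $X_n$. The union $M$ of the sequence is in $X_n$, and hence so is $T^*=T\cap M$.

Let $e\in[\mu]^{\leq\nu}$. Then $e\cap M\subs M_i$ for some $i$, so there is a $T'\in A\cap[T,e\cap M]$ with $T'\subs M$. Now
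\begin{equation*}
T'\cap e=T'\cap e\cap M=T\cap e\cap M=T^*\cap e.
\end{equation*}
Thus every neighborhood of $T^*$ meets $A$, and so $T^*\in A$. In the same way $T^*\in B$.
\end{proof}

\begin{thm}
\label{space}
Let $\kappa\geq\aleph_3$ satisfy $\cf([\kappa]^{\leq\aleph_3},\subs)\leq\kappa$. Then $X$ is a zero-dimensional,
collectionwise normal Hausdorff space with
\begin{equation*}
\ell\ell(X)=\aleph_3\quad\text{and}\quad\ell(X)=\kappa^{+\omega}.
\end{equation*}
\end{thm}
\begin{proof}
We begin with $\ell(X)$, which is at most $\mu$ by Lemma~\ref{lindelof}. The sets $\{T\in X:\xi\notin T\}$, for $\xi<\mu$, form an
open cover of $X$. It has no subcover of cardinality less than $\mu$, because each member of $[\mu]^{<\mu}$ is included in a
point of $X$. So $\ell(X)=\mu$.

Next, suppose some linearly ordered open cover of $X$ has no subcover of cardinality at most $\nu$. Passing to a cofinal
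subfamily, we obtain an increasing cover $\langle U_i:i<\tau\rangle$ by proper open subsets of $X$, where $\tau>\nu$ is
regular. This cover has no subcover of cardinality less than $\tau$, so $\tau\leq\ell(X)=\mu$. Since $\mu$ is singular,
$\tau<\mu$.

Choose $T_i\in X\setminus U_i$ for each $i<\tau$. There is an $n$ such that $J=\{i<\tau:T_i\in X_n\}$ is unbounded in $\tau$. The
set $W=\bigcup_{i\in J}T_i$ has cardinality less than $\mu$, so
\begin{equation*}
P=\{T\in\cL:T\subs W\}
\end{equation*}
is a subset of $X$. It is also closed in $\cL$, and so $\ell(P)\leq\nu$ by Lemma~\ref{lindelof}. Hence $P\subs U_i$ for some
$i\in J$, which contradicts $T_i\in P\setminus U_i$. This proves $\ell\ell(X)\leq\nu$.

For the reverse inequality, take a strictly increasing sequence $\langle T_i:i<\nu\rangle$ in $X_0$, and form $e$ by choosing
one element from each $T_{i+1}\setminus T_i$. The sets $[T,e]\cap X$ partition $X$ into at least $\nu$ non-empty open pieces.
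Merge them into exactly $\nu$ pieces and list these in order-type $\nu$. The unions of the proper initial segments of the list
form a linearly ordered open cover with no subcover of cardinality less than $\nu$.

Finally, let $\mathcal{A}$ be a discrete family of non-empty closed subsets of $X$. Then $|\mathcal{A}|\leq\nu$. Otherwise $X$ would
have a closed discrete subset $\{x_i:i<\nu^+\}$ of cardinality $\nu^+$, and the complements of its final segments would
contradict $\ell\ell(X)\leq\nu$. By Lemma~\ref{closures}, the members of $\mathcal{A}$ have pairwise disjoint closures in $\cL$.
Unions of at most $\nu$ closed sets are closed, so each point of $\cL$ has a clopen neighborhood meeting at most one member
of $\mathcal{A}$.

By Lemma~\ref{lindelof}, we can cover $\cL$ by a sequence $\langle V_i:i<\nu\rangle$ of such neighborhoods. The sets
$V_i\setminus\bigcup_{j<i}V_j$ are open and partition $\cL$. For $A\in\mathcal{A}$, let $G_A$ be the union of those pieces that
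meet $A$. The sets $G_A\cap X$ are pairwise disjoint and open in $X$, and $A\subs G_A$. So $X$ is collectionwise normal.
\end{proof}

Taking $\kappa=\aleph_3$ gives the space described in the introduction. Larger values of $\kappa$ show that the gap
between the two numbers can be arbitrarily wide.

\begin{cor}
If $\lambda$ is $\aleph_\omega$, or is any singular strong limit cardinal of countable cofinality, then there is a collectionwise
normal Hausdorff space with linear Lindel\"of number $\aleph_3$ and Lindel\"of number $\lambda$.
\end{cor}
\begin{proof}
In the strong limit case, choose cardinals $\aleph_3\leq\tau_0<\tau_1<\dots$ with supremum $\lambda$. Apply
Theorem~\ref{space} to each $\kappa_n=2^{\tau_n}$, and take the topological sum of the resulting spaces. A countable sum
preserves collectionwise normality and the value $\aleph_3$ of the linear Lindel\"of number. The Lindel\"of number of the sum is
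$\sup_{n<\omega}\kappa_n^{+\omega}=\lambda$.
\end{proof}

\section{Final Comments}

The value $\aleph_3$ was dictated by the bounds in (P1) and Lemma~\ref{fewranks}. Both bounds also hold with
$2^{\aleph_0}$ in place of $\aleph_3$: the first is a basic fact of pcf theory, and the second is trivial. Since
$\cf([2^{\aleph_0}]^{\leq\aleph_0},\subs)\leq 2^{\aleph_0}$, our arguments can be run with $\nu=\kappa=2^{\aleph_0}$. They give a
collectionwise normal space with $\ell\ell(X)\leq 2^{\aleph_0}$ and $\ell(X)=(2^{\aleph_0})^{+\omega}$. Under the Continuum
Hypothesis, then, we may replace $\aleph_3$ by $\aleph_1$.

\begin{question}
Is there in ZFC a normal space $X$ with $\ell\ell(X)\leq\aleph_1<\ell(X)$?
\end{question}

Reaching $\aleph_0$ will require a different kind of argument. If
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ holds, then for any scale of length $\aleph_{\omega+1}$ at $\aleph_\omega$,
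some countable set includes the ranges of uncountably many functions of the scale. The countable analogue of
Lemma~\ref{fewranks} is then false. So we are left with the original form of the problem.

\begin{question}
Is there in ZFC a normal linearly Lindel\"of space that is not Lindel\"of?
\end{question}

\end{document}
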